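# Counting and sampling subgroups of the modular group by isomorphism type: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bassino, Nicaud and Weil showed how to count, and sample uniformly, the finitely generated subgroups of $\mathrm{PSL}_2(\mathbb Z)$ of a given size and isomorphism type. We give a short proof using one bijection and one three-term recurrence. Exploring a Stallings graph from its root encodes it as a word, and the numbers of letters of each kind determine the size and type of the subgroup. Sampling takes linear time, and the bound on the precomputation improves from $O(n^4)$ to $O(n^3)$ arithmetic operations.

## 1. The theorem

### Definitions

Let $G=\mathrm{PSL}_2(\mathbb Z)=\langle a,b\mid a^2=b^3=1\rangle$. Consider a finite connected rooted graph with undirected $a$-edges and directed $b$-edges, loops being allowed. Its *blocks* are the components that remain when the $a$-edges are deleted. The graph is *reduced* if the following two conditions hold.

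- Every vertex meets exactly one $a$-edge, except that the root may meet none.
- Every block is a $b$-loop, a single $b$-edge between two distinct vertices (an *isolated $b$-edge*), or a directed $b$-triangle, except that the block of the root may be a bare vertex.

It is *cyclically reduced* if neither exception occurs. This property does not depend on the root. A *labelled* cyclically reduced graph is an unrooted one with vertex set $\{1,\dots,n\}$.

A path reads an element of $G$, where a $b$-edge crossed backwards reads $b^{-1}$. We use the standard correspondence that underlies the definition of size [2, §2.2]; see also [4].

> Sending a reduced graph to the set of elements read by closed paths at its root is a bijection from reduced graphs, up to rooted isomorphism, to finitely generated subgroups of $G$.

The graph corresponding to a subgroup $H$ is its *Stallings graph*. The *size* of $H$ is the number $n$ of vertices of this graph. The *combinatorial type* is $(n,k_2,k_3,\ell_2,\ell_3)$, where $k_2$ counts the non-loop $a$-edges, $k_3$ the isolated $b$-edges, $\ell_2$ the $a$-loops and $\ell_3$ the $b$-loops. We say that $H$ has *isomorphism type* $(\ell_2,\ell_3,r)$ if
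$$H\cong \mathbb Z_2^{*\ell_2}*\mathbb Z_3^{*\ell_3}*\mathbb Z^{*r}.$$
This triple is unique, as one sees by abelianizing. Lemma 2 shows that the two uses of $\ell_2,\ell_3$ agree.

We use the two cost models of [1]. In the *unit-cost model*, an arithmetic operation, a table access or a uniform draw from an integer interval costs $O(1)$. In the *bit model*, integers are written in binary, randomness comes from fair bits, and locating a stored digit takes polylogarithmic time. The notation $\widetilde O$ hides logarithmic factors.

**Theorem.** *For each $N$ there is a precomputation, taking time and space $O(N^3)$ in the unit-cost model and $\widetilde O(N^4)$ in the bit model, with the following property. Let $n\le N$, and let $\mathcal C$ be any of these classes:*

1. *the subgroups of size $n$ and a given isomorphism type;*
2. *the subgroups of a given combinatorial type $(n,k_2,k_3,\ell_2,\ell_3)$;*
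3. *the subgroups in class 1, or in class 2, whose Stallings graph is cyclically reduced;*
4. *the labelled cyclically reduced graphs of a given combinatorial type $(n,k_2,k_3,\ell_2,\ell_3)$.*

*Then one can compute $|\mathcal C|$ and, if $\mathcal C\neq\emptyset$, draw an exactly uniform element of $\mathcal C$. This takes time $O(n)$ in the unit-cost model and expected time $\widetilde O(n)$ in the bit model.*

### Previous work

Finite-index subgroups were counted by Stothers [8], among others. Their isomorphism types were studied by Müller and Schlage-Puchta [6]. Bassino, Nicaud and Weil counted and sampled all finitely generated subgroups of a given size in [2].

The same authors proved the theorem above in [1, §§4–5], with precomputation bounds $O(N^4)$ and $\widetilde O(N^5)$ and with expected sampling times $O(n)$ and $\widetilde O(n)$. Their Theorem 5.1 is the sampler for class 4, from which they deduce the others. To my knowledge, theirs is the only previous proof. It has four parts:

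- a reduction from subgroups to labelled cyclically reduced graphs;
- four graph surgeries, each with its own bijection, which reduce these graphs to small exceptional cases or to graphs called *silhouettes*;
- a separate enumeration of silhouettes, imported from [2];
- a separate rejection sampler for silhouettes, whose analysis uses an asymptotic connectivity estimate from [2].

### What is new

The proof below replaces all four parts by one encoding (Lemma 1) and one recurrence (3). It works directly with subgroups, and every graph it builds is connected by construction. No size or rank needs separate treatment. It also gives the explicit formula (4) and the smaller precomputation bound. We use no result of [1], and from [2] only the correspondence stated above. The structural results of [1] on silhouettes are of independent interest, and we neither need nor reprove them.

The tools are classical. Vidal [9] used essentially this exploration, without isolated $b$-edges, to list the finite-index subgroups exhaustively. Sampling from a counting recurrence is the recursive method of Nijenhuis and Wilf [7]; see also [3]. The new point is that the exploration extends to all Stallings graphs, and that prescribing the size and type then just prescribes how often each kind of step occurs.

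## 2. Subgroups as words

A *seed* is a rooted block, together with a declaration of whether its root is to receive an $a$-edge. There are five rooted blocks, hence ten seeds. All vertices of a seed are *open*, except for the root if it is to receive no $a$-edge. Let $n_0,\kappa,\lambda,h$ be the numbers of vertices, isolated $b$-edges, $b$-loops and open vertices of the seed.

| rooted block | $n_0$ | $\kappa$ | $\lambda$ | $h$ |
|---|---|---|---|---|
| bare vertex | 1 | 0 | 0 | 1 or 0 |
| $b$-loop | 1 | 0 | 1 | 1 or 0 |
| $b$-edge rooted at its tail | 2 | 1 | 0 | 2 or 1 |
| $b$-edge rooted at its head | 2 | 1 | 0 | 2 or 1 |
| $b$-triangle | 3 | 0 | 0 | 3 or 2 |

We grow a graph from a seed by reading a word. Throughout, we keep a list of the open vertices, that is, those still waiting for their $a$-edge. The length of this list is the *height*. Initially the list is ordered starting from the root, following the arrows in the case of a triangle.

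To execute a letter, remove the last vertex $v$ from the list and act as follows.

| letter | action | change in height |
|---|---|---|
| $\mathsf A$ | Put an $a$-loop at $v$. | $-1$ |
| $\mathsf B$ | Join $v$ to a new vertex carrying a $b$-loop. | $-1$ |
| $\mathsf E^+$ or $\mathsf E^-$ | Create a $b$-edge $w\to x$ or $x\to w$, respectively, on two new vertices. Join $v$ to $w$ and append $x$ to the list. | $0$ |
| $\mathsf T$ | Create a $b$-triangle $w\to x\to y\to w$ on three new vertices. Join $v$ to $w$ and append $x,y$ to the list. | $+1$ |
| $\mathsf J_i$ | Join $v$ to the $i$th remaining vertex of the list, and delete that entry. | $-2$ |

Here "join" means "join by an $a$-edge". To delete an entry, overwrite it with the last entry and shorten the list. Each letter then takes $O(1)$ operations.

Call a word *$h$-admissible* if, starting from height $h$:

- the height is positive before each letter;
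- $\mathsf J_i$ occurs only when the height is greater than $i$;
- the final height is $0$.

These conditions say exactly that the word can be executed and leaves no vertex open. A *code* is a seed together with an $h$-admissible word, where $h$ is the number of open vertices of the seed.

**Lemma 1.** *Execution is a bijection from codes to reduced graphs up to rooted isomorphism. A reduced graph has no nontrivial automorphism fixing the root.*

*Proof.* Execution creates disjoint blocks, keeps the graph connected, and gives each open vertex exactly one $a$-edge. So it produces a reduced graph.

Conversely, let $\Gamma$ be a reduced graph. Its root determines a seed, and we run the construction inside $\Gamma$. We maintain the following invariant: the part built so far consists of whole blocks of $\Gamma$ and some $a$-edges, and the list holds exactly those of its vertices that have an $a$-edge in $\Gamma$ not yet built.

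Let $v$ be the last vertex of the list. There are three possibilities for its $a$-edge.

- It is a loop. This forces the letter $\mathsf A$.
- It leads to another vertex already built. That vertex has no other $a$-edge, so it is on the list. This forces a unique letter $\mathsf J_i$.
- It leads to a vertex $w$ not yet built. Then the whole block of $w$ is new, and it is not a bare vertex because $w$ is not the root. This forces exactly one of $\mathsf B,\mathsf E^+,\mathsf E^-,\mathsf T$.

Each step preserves the invariant and builds a new $a$-edge, so the list eventually empties. At that point the built part contains every edge of $\Gamma$ at each of its vertices. By connectivity, it is all of $\Gamma$.

Every step was forced, so $\Gamma$ has exactly one code. The order in which the vertices were found was also forced, so an automorphism fixing the root fixes every vertex. ∎

The *content* of a word is $(t,p,q,k,r)$, where these numbers count the letters $\mathsf T$, $\mathsf A$, $\mathsf B$, $\mathsf E^\pm$ and $\mathsf J_i$, respectively. Since the height of a code goes from $h$ to $0$,
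$$h+t=p+q+2r. \tag{1}$$
The table of letters gives the combinatorial type:
$$n=n_0+3t+2k+q,\quad k_2=t+k+q+r,\quad k_3=\kappa+k,\quad \ell_2=p,\quad \ell_3=\lambda+q. \tag{2}$$
The isomorphism type can be read off too. We include the standard topological argument.

**Lemma 2.** *The subgroup $H$ defined by a code has isomorphism type $(p,\lambda+q,r)$.*

*Proof.* Form a complex $X$ from the graph by attaching a disc along each $b$-triangle, along the square of each $a$-loop, and along the cube of each $b$-loop. Reading labels gives a surjective homomorphism $\pi_1(X)\to H$.

In $X$, two consecutive $a$-steps cancel, and two consecutive $b^{\pm1}$-steps are homotopic to at most one step. Hence a shortest path in a nontrivial homotopy class reads a nonempty word alternating between $a$ and $b^{\pm1}$. Such a word is nontrivial in the free product $G$. Therefore $\pi_1(X)\cong H$.

Now build $X$ letter by letter and apply van Kampen's theorem. The seed has group $\mathbb Z_3^{*\lambda}$. The letters $\mathsf T$ and $\mathsf E^\pm$ attach a contractible piece at a point. The letters $\mathsf A$, $\mathsf B$ and $\mathsf J_i$ add a free factor $\mathbb Z_2$, $\mathbb Z_3$ and $\mathbb Z$, respectively. ∎

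For example, the triangle seed with $h=3$ and the word $\mathsf E^-\mathsf J_1\mathsf B$ encode the subgroup $\langle abab,\ babab^{-1}\rangle\cong\mathbb Z*\mathbb Z_3$, of size 6.

## 3. Counting

The *skeleton* of a word is obtained by deleting the letters $\mathsf E^\pm$ and replacing both $\mathsf A$ and $\mathsf B$ by one letter $\mathsf L$, which lowers the height by 1. Let $W(h,\ell,r)$ be the number of $h$-admissible skeletons with $\ell$ letters $\mathsf L$ and $r$ letters $\mathsf J_i$. Such a skeleton has exactly $t=\ell+2r-h$ letters $\mathsf T$.

Its first letter is $\mathsf T$, $\mathsf L$, or one of $\mathsf J_1,\dots,\mathsf J_{h-1}$. So for $\ell,r\ge0$ and $1\le h\le \ell+2r$,
$$W(h,\ell,r)=W(h+1,\ell,r)+W(h-1,\ell-1,r)+(h-1)\,W(h-2,\ell,r-1). \tag{3}$$
The empty word gives $W(0,0,0)=1$, and $W$ vanishes at all other integer triples.

Fix a content satisfying (1). Put $\ell=p+q$, and let $m=t+\ell+r$ be the length of the skeleton. An admissible word with this content is specified uniquely by four independent choices:

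- an admissible skeleton;
- the $p$ letters $\mathsf L$ that become $\mathsf A$, the others becoming $\mathsf B$;
- a distribution of $k$ letters $\mathsf E$ among the gaps where the height is positive, which are the $m$ gaps preceding a letter of the skeleton;
- a sign for each $\mathsf E$.

For a class $\mathcal C$ of subgroups as in the theorem, the seed determines the content. Indeed, by (1), (2) and Lemma 2, we must have $p=\ell_2$ and $q=\ell_3-\lambda$, and the rest is as follows.

- In class 1, $r$ is given, $t=p+q+2r-h$ and $k=(n-n_0-3t-q)/2$.
- In class 2, $k=k_3-\kappa$, $t=(n-n_0-2k-q)/3$ and $r=k_2-t-k-q$.

Discard a seed unless these values are nonnegative integers satisfying (1). For class 3, also discard the seeds whose root is bare or is to receive no $a$-edge. Lemma 1 now gives a sum with at most ten terms:
$$\boxed{\ |\mathcal C|=\sum_{\text{remaining seeds}} W(h,\ell,r)\binom{\ell}{p}\binom{m+k-1}{k}\,2^k\ } \tag{4}$$
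When $m=0$, the second binomial coefficient means $1$ if $k=0$ and $0$ otherwise.

For class 4, let $\mathcal R$ be the class of cyclically reduced subgroups of the same combinatorial type. Consider the pairs consisting of a graph in $\mathcal C$ and a choice of root. Each graph in $\mathcal C$ gives $n$ pairs. By the second assertion of Lemma 1, each element of $\mathcal R$ gives $n!$ pairs. Hence
$$|\mathcal C|=(n-1)!\,|\mathcal R|.$$
For the same reason, labelling a uniform element of $\mathcal R$ uniformly and forgetting its root gives a uniform element of $\mathcal C$. It therefore suffices to sample classes 1–3.

*Example.* For size 6 and the isomorphism types $(0,0,2)$, $(2,0,1)$, $(4,0,0)$ and $(0,3,0)$, formula (4) gives, respectively,
$$W(3,0,2)=5,\quad W(3,2,1)=12,\quad W(3,4,0)=3,\quad W(3,3,0)+W(1,2,0)=2.$$
The total is 22, the classical number of subgroups of index 6.

## 4. Sampling

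1. Choose a seed with probability proportional to its term in (4). This fixes the content.
2. Generate a skeleton, starting from the state $(h,\ell,r)$. While the height is positive, choose $\mathsf T$, $\mathsf L$ or $\mathsf J$ with probabilities proportional to the three terms of (3). For $\mathsf J$, choose its index uniformly in $\{1,\dots,h-1\}$. Then pass to the state appearing in the chosen term.
3. Choose uniformly the $p$ letters $\mathsf L$ that become $\mathsf A$, and turn the others into $\mathsf B$. If $k>0$, choose uniformly $k$ of the first $m+k-1$ positions of the final word, and fill them with letters $\mathsf E^\pm$ with independent fair signs. The other $m$ letters fill the remaining positions in order.
4. Execute the code.

**Uniformity.** In step 2, each possible letter is chosen with probability $W(\text{new state})/W(\text{old state})$. Only states with $W>0$ are visited, so after $m$ letters the process ends at $(0,0,0)$. The probabilities telescope, and every skeleton has probability $1/W(h,\ell,r)$.

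Step 3 makes the other three choices of Section 3 uniformly. So, given the seed, the code is uniform. By the weights in step 1 and Lemma 1, every element of $\mathcal C$ has probability $1/|\mathcal C|$.

**Precomputation.** A code of size $n$ has at most $n$ letters, one for each $a$-edge. It also satisfies $\ell+2r=h+t\le n$, by (1) and (2).

We tabulate $W(h,\ell,r)$ and the partial sums of (3) for $0\le h\le\ell+2r\le N$. We proceed by increasing $\ell+2r$ and, for each value of it, by decreasing $h$. There are $O(N^3)$ entries, each costing $O(1)$ operations. We also tabulate Pascal's triangle, the factorials and the powers of 2, up to index $N$.

Put $s=\ell+2r$. A skeleton counted by $W(h,\ell,r)$ has length at most $2s$ and height at most $s$, so $W(h,\ell,r)\le(s+1)^{2s}$. Thus every entry has $\widetilde O(N)$ bits, and the precomputation takes time and space $\widetilde O(N^4)$ in the bit model. The entries used for size $n$ have $\widetilde O(n)$ bits.

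**Unit cost.** Formula (4) and step 1 take $O(1)$ operations. Steps 2 and 4 take $O(1)$ operations per letter. The subsets in step 3, and the labelling for class 4, come from linear-time Fisher–Yates shuffles. The total is $O(n)$, even in the worst case.

**Bit cost.** Counting and step 1 use $O(1)$ operations on integers of $\widetilde O(n)$ bits. With fast multiplication, and uniform integers drawn by rejection, they take expected time $\widetilde O(n)$. Apart from the three-way choices in step 2, the rest consists of $O(n)$ operations on integers of $O(\log n)$ bits.

We make each three-way choice by revealing random bits only as needed. This is a standard device [5], also used in [1]. Let $z_1\le z_2\le z_3$ be the partial sums of (3), each stored with $d$ binary digits, where $2^{d-1}\le z_3<2^d$. Reveal the digits of a uniform integer $U\in[0,2^d)$, most significant first. Stop when the revealed prefix differs from the corresponding prefix of every $z_i$, or when all $d$ digits are revealed. We then know which of the intervals
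$$[0,z_1),\qquad [z_1,z_2),\qquad [z_2,z_3),\qquad [z_3,2^d)$$
contains $U$. In the first three cases choose $\mathsf T$, $\mathsf L$ or $\mathsf J$, respectively, and in the last case start again.

This gives exactly the required probabilities. An attempt reads more than $j$ digits with probability at most $3\cdot2^{-j}$, and it succeeds with probability at least $1/2$. So each choice reads $O(1)$ digits in expectation. The total expected time is $\widetilde O(n)$, which completes the proof of the theorem. ∎

## References

Section and theorem numbers for [1] and [2] refer to the arXiv versions.

[1] F. Bassino, C. Nicaud, P. Weil, *Random generation of subgroups of the modular group with a fixed isomorphism type*, Electron. J. Combin. 31(4) (2024), P4.7. arXiv:2310.18923.

[2] F. Bassino, C. Nicaud, P. Weil, *Statistics of subgroups of the modular group*, Internat. J. Algebra Comput. 31 (2021). arXiv:2004.00437.

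[3] P. Flajolet, P. Zimmermann, B. Van Cutsem, *A calculus for the random generation of labelled combinatorial structures*, Theoret. Comput. Sci. 132 (1994), 1–35.

[4] O. Kharlampovich, A. Miasnikov, P. Weil, *Stallings graphs for quasi-convex subgroups*, J. Algebra 488 (2017), 442–483.

[5] D. E. Knuth, A. C. Yao, *The complexity of nonuniform random number generation*, in: Algorithms and Complexity, Academic Press, 1976, 357–428.

[6] T. W. Müller, J.-C. Schlage-Puchta, *Classification and statistics of finite index subgroups in free products*, Adv. Math. 188 (2004), 1–50.

[7] A. Nijenhuis, H. S. Wilf, *Combinatorial Algorithms*, 2nd ed., Academic Press, 1978.

[8] W. W. Stothers, *The number of subgroups of given index in the modular group*, Proc. Roy. Soc. Edinburgh 78A (1977), 105–112.

[9] S. A. Vidal, *An optimal algorithm to generate rooted trivalent diagrams and rooted triangular maps*, Theoret. Comput. Sci. 411 (2010). arXiv:0706.0969.
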